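\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}

\title{Long Linear $t$-AONTs do Not Exist for $t\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear $(t,s,q)$-all-or-nothing transform (AONT) is an invertible $s$ by $s$ matrix over $\F_q$ whose $t$ by $t$ submatrices are all invertible. The central problem is to find the largest possible $s$. For $t=2$ and a prime $p$, Wang, Cui and Ji showed that it is $p$. For $t\ge3$ the known bounds have been about $q/2$, from Cauchy matrices, and about $q$, from orthogonal arrays. We show that neither is the answer in general. For $t\ge 3$ and primes $p\ge5$, every linear $(t,s,p)$-AONT has $s\le 8p/9+t-1$, while elliptic curves give $s=\lfloor q/2\rfloor+\lfloor\sqrt q\rfloor$ for every $q\ge4$. If the transform is also a $(t-1)$-AONT, then $s\le 2q/3+t-2$ for odd $q\ge5$ and $s\le q/2+t-2$ for even $q\ge4$. For even $q\ge 8$ and $t\ge3$, we settle the existence of linear $(t,s,q)$-strong AONTs completely: they exist exactly when $t\le s\le q/2$.
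\end{abstract}

\section{Introduction}

Rivest \cite{Rivest} introduced all-or-nothing transforms as a way to slow down exhaustive key search against block ciphers. Stinson \cite{Stinson} gave an unconditionally secure version, and D'Arco, Nasr Esfahani and Stinson \cite{DES} extended it so that $t$ inputs are protected at a time. Protection for one value of $t$ does not imply protection for smaller values, which led Nasr Esfahani and Stinson \cite{ES} to study range and strong transforms.

\begin{definition}
Let $X$ be an alphabet of size $v$ and let $1\le t\le s$. A bijection $\phi:X^s\to X^s$ is a \emph{$(t,s,v)$-AONT} if, whenever $s-t$ outputs are prescribed, each set of $t$ inputs can still take every value in $X^t$. It is a \emph{$([t_1,t_2],s,v)$-rangeAONT} if it is a $(t,s,v)$-AONT for all $t_1\le t\le t_2$. A $([1,t],s,v)$-rangeAONT is called a \emph{$(t,s,v)$-strong AONT}.
\end{definition}

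The transform is \emph{linear} if $X=\F_q$ and $\phi(x)=xM^{-1}$ for an invertible matrix $M$. We then identify it with $M$.

\begin{lemma}[{\cite[Lemma 1]{DES}}]\label{minor}
An invertible $s$ by $s$ matrix over $\F_q$ is a linear $(t,s,q)$-AONT exactly when none of its $t$ by $t$ minors is zero.
\end{lemma}

For $q\ge2t$, let $M_t(q)$ be the largest $s$ for which a linear $(t,s,q)$-AONT exists. For $q\ge 2t_2$, let $M_R([t_1,t_2],q)$ be the corresponding maximum for range AONTs. The following results are known.

\begin{theorem}[\cite{DES,EGS}]\label{cauchy}
If $2s\le q$, an $s$ by $s$ Cauchy matrix over $\F_q$ is a linear $(t,s,q)$-AONT for every $1\le t\le s$.
\end{theorem}

\begin{theorem}[\cite{EGS,WCJ}]\label{two}
$M_2(p)=p$ for every odd prime $p$.
\end{theorem}

\begin{theorem}[{\cite[Section 3]{ES}}]\label{strongtwo}
For $q>2$ we have $M_R([1,2],q)\le q-1$, with equality if $q$ is even and $q-1$ is prime. For odd $q>3$ we have $M_R([1,2],q)\le q-2$.
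\end{theorem}

The lower bound in Theorem \ref{two} is the construction of Wang, Cui and Ji \cite{WCJ}, which doubles the size given by Cauchy matrices. Much less is known for $t\ge3$, and the last open problem of Nasr Esfahani, Goldberg and Stinson \cite[Section 4]{EGS} asks for further existence and nonexistence results even for $t=3$. Any $t$ rows of a linear $t$-AONT generate an MDS code, so the recent proof of the linear MDS conjecture \cite{CHWZ} gives $M_t(q)\le q+1$, or $q+2$ if $t=3$ and $q$ is even. No bound below $q+1$ follows from the $t$ by $t$ minors alone. Indeed, if $B$ generates a $[q+1,t]$ MDS code, then all $t$ by $t$ minors of $B^{T}B$ are nonzero. A better bound has to use the invertibility of the whole matrix.

This paper improves both bounds for $t\ge3$. Its contributions are the following.

\begin{itemize}
\item For primes $p\ge5$ we prove that $M_t(p)\le 8p/9+t-1$. Hence Theorem \ref{two} has no analogue, even asymptotically, for any fixed $t\ge3$. As far as we know, this is the first improvement of the orthogonal array bound by a constant factor.

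\item We construct linear $(t,s,q)$-AONTs with $s=\lfloor q/2\rfloor+\lfloor\sqrt q\rfloor$ for all $q\ge 4$ and $t\le s$. Thus Cauchy matrices are not optimal for any single value of $t$.

\item For a transform that works for both $t-1$ and $t$, we prove that $s\le 2q/3+t-2$ for odd $q\ge5$ and $s\le q/2+t-2$ for even $q\ge4$.

\item We prove that $M_R([1,t],q)=q/2$ for all even $q\ge8$ and $3\le t\le q/2$. So Cauchy matrices are optimal strong AONTs over binary fields. The MDS theorem gives this bound when all minors are nonzero, whereas here only the determinant and the minors of order at most three are used.
\end{itemize}

The upper bounds rest on Segre's lemma of tangents and his envelope of an arc \cite{Segre55,Segre67}; see \cite{BL} for a survey. For even $q$, the linear relation in Lemma \ref{relation} is essentially known. Its coefficient vectors are the local dual codewords in Chen and Huang's proof of the MDS conjecture in characteristic two \cite[Sections 3 and 4]{CH}. Kumar's independent proof, described in the introductions of \cite{CH,CHWZ}, confines all lifts of a planar arc to one subspace. Our results for even $q$ apply this idea to AONTs. We have not found the relation for odd $q$ in the literature, nor the argument of Section \ref{prime}, which allows the $2$ by $2$ minors to vanish.

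Table \ref{table} collects the bounds, with those proved here in bold.

\begin{table}[!t]
\centering
\caption{Bounds for $t\ge3$ and $q\ge 2t$}\label{table}
\smallskip
\begin{tabular}{c|c|c}\hline
bound & field & authority\\ \hline
$M_R([1,t],q)\ge\lfloor q/2\rfloor$ & all $q$ & Theorem \ref{cauchy}\\
$M_R([1,t],q)\le q-1$ & all $q$ & Theorem \ref{strongtwo}\\
$M_t(q)\le q+2$ & all $q$ & \cite{CHWZ}\\ \hline
{\boldmath $M_t(q)\le 8q/9+t-1$} & $q$ prime & \textbf{Theorem \ref{main}}\\
{\boldmath $M_t(q)\ge\lfloor q/2\rfloor+\lfloor\sqrt q\rfloor$} & all $q$ & \textbf{Theorem \ref{lower}}\\ \hline
{\boldmath $M_R([t-1,t],q)\le 2q/3+t-2$} & $q$ odd & \textbf{Theorem \ref{range}}\\
{\boldmath $M_R([t-1,t],q)\le q/2+t-2$} & $q$ even & \textbf{Theorem \ref{range}}\\ \hline
{\boldmath $M_R([1,t],q)\le 2q/3+1$} & $q$ odd & \textbf{Corollary \ref{rank}}\\
{\boldmath $M_R([1,t],q)=q/2$} & $q$ even & \textbf{Theorem \ref{exact}}\\ \hline
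\end{tabular}
\end{table}

Section \ref{sec2} treats range and strong AONTs and develops the tools. Section \ref{sec3} contains the upper bound and the construction for a single value of $t$. Section \ref{sec4} states what remains open.

\section{Range and strong AONT}\label{sec2}

Our plan is to fix two rows of the matrix and to build, from these rows alone, a nonzero vector orthogonal to every row. Throughout this section $q\ge4$, and
\[
j=\begin{cases}2&\text{if $q$ is even},\\ 3&\text{if $q$ is odd},\end{cases}
\qquad
\beta(q)=\begin{cases}q/2+1&\text{if $q$ is even},\\ \lfloor 2q/3\rfloor+1&\text{if $q$ is odd}.\end{cases}
\]
Thus $(-1)^j=-1$ and $j-1\ne0$ in $\F_q$. We will often use the fact that, for $0\le i\le q$, the sum $\sum_{c\in\F_q}c^i$ is $-1$ if $i=q-1$ and is $0$ otherwise.

\subsection{A linear relation for arcs}

An \emph{arc} is a set of points of $\F_q^2$ with no three on a line. For $n\ge3$, the points $(a_x,f_x)$, $1\le x\le n$, are distinct and form an arc exactly when the matrix with columns $(1,a_x,f_x)^T$ has no zero $3$ by $3$ minor. Given such an arc, put
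\begin{equation}\label{F}
L_{xy}=(a_y-a_x)T-(f_y-f_x)Z,\qquad
F_x(T,Z)=\frac{T^qZ-TZ^q}{\prod_{y\ne x}L_{xy}} .
\end{equation}
The next lemma is Segre's lemma of tangents in these coordinates.

\begin{lemma}\label{tangent}
Each $F_x$ is a homogeneous polynomial of degree $q+2-n$. Let $(T,Z)\in\F_q^2$ be nonzero, and let $\ell$ be the line of points $(a,f)$ with $(a-a_x)T=(f-f_x)Z$. If $\ell$ contains no second point of the arc, then $F_x(T,Z)=0$. If it contains the point $y\ne x$, then $F_x(T,Z)=-F_y(T,Z)$.
\end{lemma}

\begin{proof}
The numerator is $Z\prod_{c\in\F_q}(T-cZ)$. By the arc property, the forms $L_{xy}$ with $y\ne x$ are nonzero multiples of $n-1$ different factors of it. This proves the first two assertions. If $y$ lies on $\ell$, then $L_{xz}-L_{yz}=L_{xy}$ vanishes at $(T,Z)$. Hence $L_{xz}$ and $L_{yz}$ take the same nonzero value there for every $z\ne x,y$. The last assertion now follows from $L_{yx}=-L_{xy}$.
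\end{proof}

\begin{lemma}\label{relation}
Let $Y\subseteq\F_q$ have size $n$, and suppose that $D=q-j(q+1-n)\ge0$. Let $u=\prod_{c\in\F_q\setminus Y}(X-c)$ and $W=u^jP$, where $P\in\F_q[X]$ has degree at most $D$. If the graph of $f:Y\to\F_q$ is an arc, then
\begin{equation}\label{rel}
\sum_{a\in Y}W'(a)f(a)=0 .
\end{equation}
The same equation holds for $f(a)=1$ and for $f(a)=a$.
\end{lemma}

\begin{proof}
We have $\deg W\le q-j\le q-2$, and both $W$ and $W'$ vanish on $\F_q\setminus Y$. Summing $W'$ and $XW'$ over $\F_q$ gives the last statement.

Now let the graph of $f$ be an arc, and index its points by $a\in Y$. Define the polynomial
\[
R_a(T)=T^DP\Big(\frac{aT-f(a)}{T}\Big)=P(a)T^D-P'(a)f(a)T^{D-1}+\cdots .
\]
If the points $a$ and $b$ lie on a line of slope $T$, then $aT-f(a)=bT-f(b)$, so $R_a(T)=R_b(T)$. It follows from Lemma \ref{tangent} that
\begin{equation}\label{cancel}
\sum_{a\in Y}\sum_{T\in\F_q}F_a(T,1)^jR_a(T)=0,
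\end{equation}
because only secants contribute, and the two terms belonging to a secant cancel.

Put $k=q+1-n$ and $\sigma_a=\sum_{b\in Y\setminus\{a\}}\frac{f(a)-f(b)}{a-b}$. The product of the nonzero elements of $\F_q$ is $-1$, so $\prod_{b\in Y\setminus\{a\}}(a-b)=-1/u(a)$. Therefore \eqref{F} gives
\[
F_a(T,1)=(-1)^nu(a)\big(T^k+\sigma_aT^{k-1}+\cdots\big).
\]
The polynomial $F_a(T,1)^jR_a(T)$ has degree at most $jk+D=q$, so its sum over $\F_q$ is minus its coefficient of $T^{q-1}$. Thus \eqref{cancel} becomes
\begin{equation}\label{coeff}
j\sum_{a\in Y}W(a)\sigma_a-\sum_{a\in Y}u(a)^jP'(a)f(a)=0 .
\end{equation}

It remains to evaluate the first sum. For a polynomial $V$ of degree at most $q-1$, expanding $V(b)$ in powers of $b-a$ shows that
\[
\sum_{b\in\F_q\setminus\{a\}}\frac{V(b)}{a-b}=V'(a).
\]
Taking $V=W$ and $V=1$, we obtain for $a\in Y$
\[
\sum_{b\in Y\setminus\{a\}}\frac{W(b)}{a-b}=W'(a),\qquad
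\sum_{b\in Y\setminus\{a\}}\frac{1}{a-b}=-\frac{u'(a)}{u(a)} .
\]
Consequently
\[
\sum_{a\in Y}W(a)\sigma_a
=\sum_{a\in Y}f(a)\sum_{b\in Y\setminus\{a\}}\frac{W(a)+W(b)}{a-b}
=\sum_{a\in Y}f(a)\big(W'-u^{j-1}u'P\big)(a).
\]
Since $W'=ju^{j-1}u'P+u^jP'$, the left side of \eqref{coeff} equals $(j-1)\sum_{a\in Y}W'(a)f(a)$. This proves \eqref{rel}.
\end{proof}

\subsection{Upper bounds for linear range AONT}

The coefficients in \eqref{rel} depend on $Y$ and not on $f$. This has the following consequence.

\begin{lemma}\label{tworows}
Let $M$ be a linear $(3,s,q)$-AONT. Then the nonzero pairs $(M(1,x),M(2,x))$, $1\le x\le s$, represent at most $\beta(q)$ different points of the projective line ${\rm PG}(1,q)$.
\end{lemma}

\begin{proof}
Suppose that $n=\beta(q)+1$ columns represent different points. Since $q\ge4$, we have $n\le q$, so these columns miss some point of ${\rm PG}(1,q)$. Replace the first two rows by suitable independent combinations of them, and scale the columns. We may then assume that the $n$ columns begin with $(1,a)^T$, where $a$ runs through an $n$-subset $Y$ of $\F_q$. These operations preserve the invertibility of $M$, and of every $3$ by $3$ submatrix that uses both of the first two rows. Hence every other row, restricted to the $n$ columns, is a function on $Y$ whose graph is an arc.

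In Lemma \ref{relation} we have $D=2$ if $q$ is even, and $D=q-3(\lceil q/3\rceil-1)\ge1$ if $q$ is odd. So the lemma applies to $W_0=u^j$ and $W_1=Xu^j$. As $W_1'(a)-aW_0'(a)=u(a)^j\ne0$ for $a\in Y$, one of the two vectors $(W_i'(a))_{a\in Y}$ is nonzero. By \eqref{rel} it gives a linear dependence among the $n$ columns, a contradiction.
\end{proof}

Schur complements reduce larger values of $t$ to $t=3$.

\begin{lemma}\label{schur}
Let $t\ge3$. If there is a linear $(t,s,q)$-AONT, then there is a linear $(3,s-t+3,q)$-AONT. If the former is also a $(t-1)$-AONT, then the latter can be taken to be a $2$-AONT as well.
\end{lemma}

\begin{proof}
Assume $t>3$. The first $t-3$ rows of the matrix $M$ are independent. After permuting columns we may write $M=\left(\begin{smallmatrix}A&B\\ C&E\end{smallmatrix}\right)$, with $A$ invertible of order $t-3$. Put $N=E-CA^{-1}B$. Every $k$ by $k$ minor of $N$, multiplied by $\det A$, is a minor of $M$ of order $k+t-3$. Take $k=2$, $3$ and $s-t+3$, and apply Lemma \ref{minor}.
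\end{proof}

\begin{theorem}\label{range}
Let $q\ge4$ and $t\ge3$. If a linear $([t-1,t],s,q)$-rangeAONT exists, then
\[
s\le\begin{cases}q/2+t-2&\text{if $q$ is even},\\ \lfloor 2q/3\rfloor+t-2&\text{if $q$ is odd}.\end{cases}
\]
\end{theorem}

\begin{proof}
Lemma \ref{schur} gives a linear $(3,s-t+3,q)$-AONT without zero $2$ by $2$ minors. Its first two rows represent $s-t+3$ different points of ${\rm PG}(1,q)$. Hence $s-t+3\le\beta(q)$ by Lemma \ref{tworows}.
\end{proof}

The case $t=3$, applied to a largest invertible submatrix, gives the following statement.

\begin{corollary}\label{rank}
Let $q\ge4$. A matrix over $\F_q$ whose $2$ by $2$ and $3$ by $3$ minors are all nonzero has rank at most $\beta(q)$. In particular, every linear $(t,s,q)$-strong AONT with $t\ge3$ has $s\le\beta(q)$.
\end{corollary}

\subsection{Linear $(t,s,q)$-strong AONT for even $q$}

For even $q$, Theorem \ref{cauchy} and Corollary \ref{rank} leave only $s=q/2+1$ undecided.

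\begin{theorem}\label{exact}
Let $q\ge8$ be a power of $2$ and let $3\le t\le s$. A linear $(t,s,q)$-strong AONT exists if and only if $s\le q/2$.
\end{theorem}

\begin{proof}
Suppose that $M$ is invertible of order $s=q/2+1$ and has no zero minor of order at most three. Scale the columns so that the first row consists of ones. Let $V$ be the one-dimensional space of vectors orthogonal to rows $2,\dots,s$.

Fix $k\ge2$. The entries of row $k$ are distinct and nonzero, so
\[
Y_k=\{0\}\cup\{M(k,x):1\le x\le s\}
\]
has $q/2+2$ elements. Let $u_k=\prod_{c\notin Y_k}(X-c)$, which has degree $q/2-2$. Let $w_k$ be the vector with entries $u_k(M(k,x))$, $1\le x\le s$. These entries are nonzero, and we write $w_k^2$ for the vector of their squares.

For $r\ne1,k$, define $f$ on $Y_k$ by $f(0)=0$ and $f(M(k,x))=M(r,x)$. Its graph is an arc. Indeed, three collinear points other than the origin would give a zero minor in rows $1,k,r$, and two points collinear with the origin would give a zero minor in rows $k,r$. Apply Lemma \ref{relation} with $P=X$, so that $W'=u_k^2$. It shows that $w_k^2$ is orthogonal to row $r$. Taking $f(a)=a$ shows that it is orthogonal to row $k$ as well. Thus $w_k^2\in V$ for all $k\ge2$. Squaring is an automorphism of $\F_q$, so every $w_k$ is proportional to $w_2$.

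On the other hand,
\[
\sum_{x=1}^s u_k(M(k,x))\,M(k,x)=\sum_{a\in\F_q}a\,u_k(a)=0,
\]
since $Xu_k$ has degree less than $q-1$. So $w_k$, and hence $w_2$, is orthogonal to row $k$. This holds for every $k\ge2$, and therefore $w_2\in V$. Now $w_2$ and $w_2^2$ are proportional, which forces all entries of $w_2$ to be equal. Then $u_2$ takes one value at $q/2+1$ points, although it is nonconstant of degree $q/2-2$. This is a contradiction.
\end{proof}

\begin{example}
Over $\F_{128}$, Theorem \ref{strongtwo} gives $M_R([1,2],128)=127$, whereas $M_R([1,3],128)=64$. For transforms acting on bytes, $M_R([1,t],256)=128$ for all $3\le t\le128$. The assumption $q\ge8$ is needed, since the $3$ by $3$ Vandermonde matrix on the nonzero elements of $\F_4$ has no zero minor.
\end{example}

\section{Linear $t$-AONT}\label{sec3}

We now assume the AONT property for one value of $t$ only. Section \ref{prime} gives the upper bound over prime fields, and Section \ref{elliptic} gives the construction.

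\subsection{Nonexistence of linear $(t,s,p)$-AONT for $s>8p/9+t-1$}\label{prime}

In a $3$-AONT, two rows may represent a point of ${\rm PG}(1,q)$ twice, so Lemma \ref{tworows} gives no useful bound by itself. We will show that the repeated points also force a dependence among the columns. This uses Segre's envelope \cite{Segre67}, whose short construction we include.

\begin{lemma}\label{envelope}
Let $(a_x,f_x)$, $1\le x\le s$, be an arc in $\F_q^2$, put $d=q+2-s$, and suppose that $s\ge2d+2$. Then there is a homogeneous polynomial $G(X,T,Z)$ of degree $2d$ such that
\begin{equation}\label{G}
G(a_xT-f_xZ,\,T,\,Z)=F_x(T,Z)^2\qquad(1\le x\le s).
\end{equation}
\end{lemma}

\begin{proof}
In the projective plane with coordinates $(X:T:Z)$, let $\ell_x$ be the line $X=a_xT-f_xZ$. No three of these lines are concurrent. By Lemma \ref{tangent}, the forms $F_x^2$ and $F_y^2$ agree at $\ell_x\cap\ell_y$.

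Choose $2d+2$ of the lines. For any two of them, the product of the equations of the other $2d$ is nonzero at their intersection, and is zero at every other intersection of two chosen lines. So some linear combination $G$ of these products agrees with $F_x^2$ at $\ell_x\cap\ell_y$ for all chosen $x\ne y$. On a chosen line $\ell_x$, the forms $G$ and $F_x^2$ have degree $2d$ and agree at $2d+1$ points, so they coincide. Any other line $\ell_x$ meets the chosen ones in $2d+2$ points at which $G$ agrees with $F_x^2$, and the same conclusion follows.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge5$ be a prime and let $t\ge3$. If a linear $(t,s,p)$-AONT exists, then $s\le 8p/9+t-1$.
\end{theorem}

\begin{proof}
By Lemma \ref{schur} we may take $t=3$. Suppose that $M$ is a linear $(3,s,p)$-AONT with $s>8p/9+2$. With $d=p+2-s$, this gives
\begin{equation}\label{size}
s\ge 8d+3\qquad\text{and}\qquad 2d<p .
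\end{equation}

We first normalize two rows. At most one column is zero in both of the first two rows, since two such columns would be proportional in rows $1,2,3$. As $s-1>\beta(p)$, Lemma \ref{tworows} gives two columns that represent the same point of ${\rm PG}(1,p)$. The first two rows have rank two on any three columns. So no column is zero in both rows, and no point is represented three times. Since $\beta(p)\le p$, some point is not represented. Using the operations in the proof of Lemma \ref{tworows}, we may therefore assume that the first two rows are $(1,\dots,1)$ and $(a_1,\dots,a_s)$. From now on we use only the invertibility of $M$ and of the $3$ by $3$ submatrices that use both of these rows.

For $i=1,2$, let $Y_i$ be the set of values that occur exactly $i$ times among $a_1,\dots,a_s$, and let $n_i=|Y_i|$. Then $n_1+2n_2=s$ and $n_2\ge1$. Call $f\in\F_p^s$ a \emph{lift} if the points $(a_x,f_x)$ are distinct and form an arc. Rows $3,\dots,s$ are lifts, and so are the sums of row $3$ with row $1$ and with row $2$. Hence the lifts span $\F_p^s$. Also $d\ge0$ by Lemma \ref{tangent}. For $a\in Y_2$ and $f\in\F_p^s$, define
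\[
\lambda_a=\sum_{y:\,a_y\ne a}\frac{1}{a_y-a},\qquad
\Lambda_a(f)=\sum_{y:\,a_y\ne a}\frac{f_y}{a_y-a}.
\]

\begin{claim}\label{c1}
For every lift $f$ there are polynomials $u,v$ with $\deg u\le2d$ and $\deg v<2d$ such that $u$ vanishes on $Y_1$ and, for all $a\in Y_2$,
\begin{equation}\label{uv}
u(a)\ne0,\qquad u'(a)=2\lambda_au(a),\qquad v(a)=2\Lambda_a(f)u(a).
\end{equation}
\end{claim}

To prove this, take $G$ from Lemma \ref{envelope} and write $G(X,1,Z)\equiv u(X)+v(X)Z\pmod{Z^2}$. The degree bounds are immediate, and \eqref{G} gives
\begin{equation}\label{jet}
F_x(1,Z)^2\equiv u(a_x)+\big(v(a_x)-f_xu'(a_x)\big)Z\pmod{Z^2}.
\end{equation}
By \eqref{F},
\[
F_x(1,Z)=\frac{Z-Z^p}{\prod_{y\ne x}\big((a_y-a_x)-(f_y-f_x)Z\big)} .
\]
If $a_x\in Y_1$, this vanishes at $Z=0$, so $u(a_x)=0$. Suppose instead that $a_x=a_{x'}=a$ with $x\ne x'$. The factor for $y=x'$ is $(f_x-f_{x'})Z$, and $f_x\ne f_{x'}$. Hence
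\[
F_x(1,Z)\equiv c\,\Big(1+\big(\Lambda_a(f)-f_x\lambda_a\big)Z\Big)\pmod{Z^2}
\]
for some $c\ne0$. Comparison with \eqref{jet} yields $u(a)=c^2\ne0$ and
\[
v(a)-2\Lambda_a(f)u(a)=f_x\big(u'(a)-2\lambda_au(a)\big).
\]
The same equation holds with $f_{x'}$ in place of $f_x$. So both sides are zero, and Claim \ref{c1} follows.

\begin{claim}\label{c2}
Up to a nonzero scalar, the polynomial $u$ does not depend on the lift.
\end{claim}

Let $u$ and $\tilde u$ belong to two lifts. Both are nonzero, because $Y_2\ne\emptyset$. The polynomial $u'\tilde u-u\tilde u'$ has degree less than $4d$. It vanishes on $Y_2$ by \eqref{uv}, since $\lambda_a$ does not depend on the lift. It vanishes to order at least two at each point of $Y_1$, since both $u$ and $\tilde u$ vanish there. Counted with multiplicity, this gives $2n_1+n_2\ge s/2>4d$ roots, so the polynomial is zero. Thus $u/\tilde u$ has zero derivative and is a rational function of $X^p$. Its degree is at most $2d<p$, so it is constant. This proves Claim \ref{c2}.

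Now fix one such polynomial $u$. Consider the vectors $f\in\F_p^s$ for which some polynomial $v$ of degree less than $2d$ satisfies $v(a)=2\Lambda_a(f)u(a)$ for all $a\in Y_2$. They form a subspace, because $\Lambda_a$ is linear. By the two claims this subspace contains every lift, so it is all of $\F_p^s$.

Choose $b\in Y_2$ and an index $y$ with $a_y=b$, and let $f$ be the $y$-th unit vector. Then $\Lambda_a(f)=1/(b-a)$ for $a\in Y_2\setminus\{b\}$. For the corresponding $v$, the polynomial
\[
(b-X)v(X)-2u(X)
\]
has degree at most $2d$ and has at least $n_2-1$ roots. Since $u\ne0$ vanishes on $Y_1$, we have $n_1\le2d$. Then \eqref{size} gives $n_2-1\ge(s-2d)/2-1>2d$, so this polynomial is zero. Setting $X=b$ gives $u(b)=0$, which contradicts \eqref{uv}.
\end{proof}

The inverse of a linear $(t,s,q)$-AONT is a linear $(s-t,s,q)$-AONT \cite[Section 2.4]{WCJ}. Combining this with Theorem \ref{main}, we obtain the following.

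\begin{corollary}
Let $p\ge5$ be a prime and let $3\le t\le s-3$. If a linear $(t,s,p)$-AONT exists, then $s\le 8p/9+\min\{t,s-t\}-1$. In particular, there is no linear $(3,p,p)$-AONT for any prime $p\ge19$.
\end{corollary}

\subsection{Construction for linear $(t,s,q)$-AONT from elliptic curves}\label{elliptic}

We use the elliptic analogue of a Cauchy matrix, which goes back to Frobenius \cite{Frobenius}. Its rows and columns will be indexed by the two cosets of a subgroup of index two. Such cosets are a classical source of arcs and MDS codes \cite{Zirilli}. We write $O$ for the zero of an elliptic curve and $\LL(\Delta)$ for the Riemann--Roch space of a divisor $\Delta$.

\begin{construction}\label{cons}
Let $E$ be an elliptic curve over $\F_q$ with an even number $N\ge6$ of rational points, and let $1\le t\le s\le N/2$. Let $H$ be a subgroup of index two in $E(\F_q)$, and let $g\in E(\F_q)\setminus H$. Take distinct points $P_1,\dots,P_s\in H$ and distinct points $Q_1,\dots,Q_s\in g+H$. Since $|H|\ge3$, there is a point
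\[
R\in(t+1)g+H\quad\text{with}\quad R\ne O\quad\text{and}\quad R\ne\sum_{i=1}^s(Q_i-P_i).
\]
By weak approximation, choose a divisor $\Delta$ over $\F_q$ that is linearly equivalent to $(R)-(O)$ and has no rational point in its support. Let $\varphi_i$ span the one-dimensional space $\LL(\Delta+(P_i))$. Define $M(i,k)=\varphi_i(Q_k)$ for $1\le i,k\le s$.
\end{construction}

\begin{lemma}\label{ellminor}
The matrix in Construction \ref{cons} is a linear $(m,s,q)$-AONT for every $1\le m\le s$ with $m\equiv t\pmod2$.
\end{lemma}

\begin{proof}
Since $R\ne O$, we have $\LL(\Delta)=0$. So $\varphi_i$ has a pole at $P_i$ and at no other rational point. Let $I$ and $K$ be $m$-subsets of $\{1,\dots,s\}$, for any $m\ge1$. The functions $\varphi_i$ with $i\in I$ are independent, and by the Riemann--Roch theorem they form a basis of $\LL(\Delta+\sum_{i\in I}(P_i))$. Hence the submatrix on $I\times K$ is singular exactly when
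\[
\LL\Big(\Delta+\sum_{i\in I}(P_i)-\sum_{k\in K}(Q_k)\Big)\ne0 .
\]
This divisor has degree zero. So the condition says that it is principal, that is,
\[
R+\sum_{i\in I}P_i-\sum_{k\in K}Q_k=O .
\]
If $m\equiv t\pmod 2$, the left side lies in $g+H$ and is not $O$. If $m=s$, it is not $O$ by the choice of $R$. Now apply Lemma \ref{minor}.
\end{proof}

\begin{theorem}\label{lower}
Let $q\ge4$ be a prime power. A linear $(t,s,q)$-AONT exists whenever $1\le t\le s\le\lfloor q/2\rfloor+\lfloor\sqrt q\rfloor$.
\end{theorem}

\begin{proof}
Waterhouse \cite[Theorem 4.1]{Waterhouse} proved that, for every integer $a$ prime to $q$ with $|a|\le2\sqrt q$, some elliptic curve over $\F_q$ has $N=q+1+a$ rational points. Put $w=\lfloor\sqrt q\rfloor$. If $q$ is even, take $a=2w-1$. If $q$ is odd, at least one of $2w$ and $2w-2$ is prime to $q$, and we take it as $a$. In both cases $N$ is even and $N/2\ge\lfloor q/2\rfloor+w\ge4$. Lemma \ref{ellminor} completes the proof.
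\end{proof}

\begin{example}
A curve with $288$ points over $\F_{256}$ gives a matrix of order $144$ that is a $t$-AONT for every odd $t$, and another that is a $t$-AONT for every even $t$. Cauchy matrices reach order $128$. By Theorem \ref{range}, no matrix of order greater than $129$ is both a $2$-AONT and a $3$-AONT. So the two consecutive values in that theorem cannot be replaced by one value, or even by all values of one parity.
\end{example}

\section{Conclusions}\label{sec4}

For fixed $t\ge3$ and large primes $p$, we have shown that
\[
\lfloor p/2\rfloor+\lfloor\sqrt p\rfloor\le M_t(p)\le 8p/9+t-1,
\]
in contrast with $M_2(p)=p$. We have also lowered the upper bounds for range and strong AONTs by a constant factor in every characteristic, and determined the largest linear strong AONTs with $t\ge3$ over binary fields.

These results do not determine $M_t(q)$, even asymptotically. Theorem \ref{main} is limited to prime fields because Claim \ref{c2} needs $2d$ to be smaller than the characteristic. For strong AONTs over fields of odd order, a gap remains between $q/2$ and $2q/3$. We conjecture that $M_t(q)=q/2+O(\sqrt q)$ for each fixed $t\ge3$.

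\end{document}
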